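\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathcal P}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Tr}{Tr}

\title{When emptiness pays: sharp thresholds for the output\\ of Hopfield networks with diluted examples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Hopfield networks whose Hebbian couplings are built on $M$ noisy examples of each hidden pattern, with a fraction $d$ of the entries left blank. From an approximate analysis of one update and from simulations, Agliari, Fachechi and Luongo found that blanks can improve unsupervised generalization when the data quality $r$ and the load $\alpha$ are high. We prove this for the fixed point reached by the dynamics and, for large $M$, we locate both thresholds. At high load, dilution helps when $r\artanh r>1$, that is $r>0.8335\ldots$, and hurts when $r\artanh r<1$; in the former case the best dilution tends to $1-1/(r\artanh r)$. As $r\to1$, the critical load is asymptotic to $(1-r)/\log\frac1{1-r}$, and dilution helps at all larger loads. For every finite $M$ we obtain the exact high-load asymptotics of the output, which show that the supervised network ends up farther from the target than its input. The main tool is an estimate on the neural dynamics that is uniform in time and remains valid beyond the storage capacity.
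\end{abstract}

\section{Introduction}

Hiding part of the training data is a common way to improve generalization, with dropout as the best known example \cite{dropout}. How much should be hidden is usually decided by trial and error, and there are few models in which the answer can be proved. The Hopfield network \cite{Hopfield,AGS} is a natural candidate. When its couplings are built on corrupted copies of unknown patterns, it can reconstruct those patterns from inputs that it has never seen \cite{Fontanari,AABD}.

\medskip
Agliari, Fachechi and Luongo \cite{AFL} considered examples with blank entries. They estimated the overlap with the target after one update, assuming that the local fields are Gaussian and that the coupling matrix approximately factorizes. Their formulas suggest that dilution improves the unsupervised network when quality and load are both high. For the fixed point, which is the actual output, their evidence is numerical.

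Since then, the spectrum of the undiluted unsupervised matrix has been computed with replicas \cite{AMFV}, and a dynamical mean-field theory has been derived for undiluted examples without self-couplings \cite{CK}. The latter takes the thermodynamic limit at a fixed number of updates, whereas the time needed to reach the output may grow with the network size. The classical rigorous route to unbounded times relies on energy barriers or on contraction near the patterns \cite{Newman,KP}, and requires a small load; see \cite{Stojnic} for recent work on correlated patterns. Self-couplings, which play a central role below, have long been known to be able to assist retrieval \cite{YS,WR,MR,Vinci}. To our knowledge, no earlier work proves that dilution improves the output, or determines where it starts to do so.

In this paper we first obtain the exact law of the 1-step fields. We then show that, if the first update flips a small fraction $\delta$ of the neurons, the rest of the trajectory stays within distance $\delta^{5/4}$ of the first iterate, up to a logarithm. Together with an analysis of low loads, this leads to our main result, Theorem~\ref{thm:main}, which identifies the critical quality $r_c$ at high load and the critical load $\alpha_*$ at high quality:
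\begin{equation}\label{eq:thresholds}
r_c\artanh r_c=1,\qquad \alpha_*(r)=\frac{1-r}{\log\frac1{1-r}}.
\end{equation}
The second threshold is invisible after one update, and it is unrelated to the storage capacity $0.138$.

\medskip
Sec.~\ref{sec:model} introduces the model and Sec.~\ref{sec:1step} solves the first update. Sec.~\ref{sec:alltime} controls all later times. Sec.~\ref{sec:thresholds} presents the thresholds, and Sec.~\ref{sec:final} discusses what remains open. The proofs are given in the Appendices.

\section{Setting and definitions}\label{sec:model}

\subsection{Dataset and couplings}

There are $N$ neurons and $K$ patterns, with $K/N\to\alpha\in(0,\infty)$. The pattern entries $\xi_i^\mu$ are i.i.d.\ uniform signs. Each pattern has $M$ examples $\xi_i^\mu\chi_i^{\mu,A}$, $A=1,\dots,M$, where the $\chi$'s are i.i.d., independent of the patterns, and
\[
\Prob(\chi=0)=d,\qquad \Prob(\chi=\pm1)=q\,\frac{1\pm r}2,\qquad q=1-d.
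\]
Here $d\in[0,1)$ is the dilution and $r\in(0,1)$ the quality. Write $\bar\chi_i^\mu=M^{-1}\sum_A\chi_i^{\mu,A}$. The two Hebbian matrices of \cite{AFL}, diagonal included, are
\[
J_{ij}=\frac1N\sum_{\mu=1}^K\bm y_i^\mu\cdot\bm y_j^\mu,\qquad
\bm y_i^\mu=\begin{cases}\xi_i^\mu\bar\chi_i^\mu\in\mathbb R&\text{(supervised)},\\[2pt]
M^{-1/2}(\xi_i^\mu\chi_i^{\mu,A})_{A\le M}\in\mathbb R^M&\text{(unsupervised)}.\end{cases}
\]
In both cases the $\bm y_i^\mu$ are i.i.d., centered and of norm at most one. Let $\bm\Sigma$ be their covariance, and define the self-coupling $\gamma=\alpha\Tr\bm\Sigma$ and the noise variance $v=\alpha\Tr\bm\Sigma^2$. Explicitly,
\begin{equation}\label{eq:gv}
\begin{aligned}
\gamma&=\tfrac{\alpha q}M\,[1+(M-1)qr^2],& v&=\gamma^2/\alpha&&\text{(supervised)},\\
\gamma&=\alpha q,& v&=\tfrac{\alpha q^2}M\,[1+(M-1)q^2r^4]&&\text{(unsupervised)}.
\end{aligned}
\end{equation}
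We also set $\bm B=\bm J-\gamma\bm I$ and $b=(q^4r^4+3/M)^{1/2}$, so that $v\le\alpha b^2$.

\subsection{Neural dynamics and output}

The target is $\bm\xi=\bm\xi^1$. The input is $\sigma_i^{(0)}=\eta_i\xi_i$, where the $\eta_i$ are i.i.d.\ signs of mean $p\in(0,1)$, independent of the dataset. A test example has $p=r$. The state evolves by
\[
\bm\sigma^{(t+1)}=\sgn(\bm J\bm\sigma^{(t)}),
\]
where a neuron with zero field keeps its value. For $f(\bm\sigma)=\bm\sigma\cdot\bm J\bm\sigma$ we have
\begin{equation}\label{eq:energy}
f(\bm\sigma+\bm w)-f(\bm\sigma)=2\bm w\cdot\bm J\bm\sigma+\bm w\cdot\bm J\bm w.
\end{equation}
Since $\bm J$ is positive semidefinite, every nontrivial update increases $f$. The dynamics therefore reaches a fixed point $\bm\sigma^{(\infty)}$, as is well known \cite{Goles}. Its overlap and its error are
\[
m_f=\frac1N\,\bm\xi\cdot\bm\sigma^{(\infty)},\qquad e_f=\frac{1-m_f}2.
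\]

We always let $N\to\infty$ first, with $\alpha,M,r,d,p$ fixed, and ``w.h.p.'' means with probability tending to one. We do not assume that $m_f$ converges. A relation involving $m_f$ or $e_f$ is asserted for all values between their lower and upper limits in probability, endpoints included. The standard Gaussian density and distribution function are $\varphi$ and $\Phi$, and $Q=1-\Phi$. We use the standard bounds
\begin{equation}\label{eq:mills}
\frac a{1+a^2}\le R(a):=\frac{Q(a)}{\varphi(a)}\le\frac1a\qquad(a>0).
\end{equation}

\begin{Definition}\label{def:big}
A statement holds in the \emph{big-data regime} if it holds for the unsupervised network with $p=r$ and all $M\ge M_0(\alpha,r,d)$. A dilution $d$ is \emph{beneficial} if $m_f(d)>\max\{m_f(0),r\}$, and \emph{harmful} if $m_f(d)<m_f(0)$.
\end{Definition}

The requirement $m_f(d)>r$ excludes a network that does well only because it is frozen at its input.

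\section{The exact 1-step law}\label{sec:1step}

Let $\Delta_i=\xi_i(\bm J\bm\sigma^{(0)})_i$, called the local generalization in \cite{AFL}, and let $H_i=\xi_i(\bm B\bm\xi)_i$.

\begin{Proposition}\label{prop:one}
In both settings, the empirical law of $(\eta_i,H_i,\Delta_i)_{i\le N}$ converges weakly, in probability, to the law of $(\eta,H,\Delta)$, where
\[
H=qr\bar\chi+\sqrt v\,Z,\qquad \Delta=pH+\gamma\eta+\sqrt{v(1-p^2)}\,Z'.
\]
Here $\eta,\bar\chi,Z,Z'$ are independent and $Z,Z'$ are standard Gaussian. Hence the fractions of neurons corrected and spoiled by the first update converge to
\begin{equation}\label{eq:deltas}
\delta_c=\frac{1-p}2\,\E\,Q\Big(\frac{\gamma-pqr\bar\chi}{\sqrt v}\Big),\qquad
\delta_s=\frac{1+p}2\,\E\,Q\Big(\frac{\gamma+pqr\bar\chi}{\sqrt v}\Big),
\end{equation}
and the 1-step overlap converges to $m_1=p+2(\delta_c-\delta_s)$.
\end{Proposition}

The proof, in App.~\ref{app:one}, is the classical central limit argument for a first update (cf.\ \cite{GDM}). The variance $v$ also appears in the signal-to-noise analysis of \cite{AFL} and, for $d=0$, in \cite{CK}. We write $\delta=\delta_c+\delta_s$.

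\begin{Remark}
The term $\gamma\eta$ makes $\Delta$ a Gaussian mixture. A single Gaussian with the same two moments would give $m_1\to\operatorname{erf}\big(p/\sqrt{2(1-p^2)}\big)$ as $\alpha\to\infty$, whereas the true limit is $p$.
\end{Remark}

In the big-data regime we divide $\bm J$ by $q^2r^2$, which does not affect the dynamics. The self-coupling becomes $g\alpha$ with
\[
g=\frac1{(1-d)r^2},
\]
and, as $M\to\infty$, the law of $H$ tends to $\mathcal N(1,\alpha)$ and the rescaled $b$ tends to $1$. Thus dilution acts by strengthening the diagonal, in line with the scalings observed in \cite{AFL}. With $a_\pm=g\sqrt\alpha\pm r/\sqrt\alpha$ and $g^*=\artanh(r)/r$, the limits of \eqref{eq:deltas} satisfy
\begin{equation}\label{eq:ratio}
\delta_c=\frac{1-r}2\,Q(a_-),\qquad\delta_s=\frac{1+r}2\,Q(a_+),\qquad
\frac{\delta_s}{\delta_c}=e^{2r(g^*-g)}\,\frac{R(a_+)}{R(a_-)}.
\end{equation}
The derivative $\partial_gm_1=\sqrt\alpha\,[(1+r)\varphi(a_+)-(1-r)\varphi(a_-)]$ has the sign of $g^*-g$. At every load, $m_1$ is therefore maximized by
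\begin{equation}\label{eq:dstar}
d^*=\max\Big\{0,\;1-\frac1{r\artanh r}\Big\}.
\end{equation}
The value $g^*\alpha$ is the Bayesian weight of a neuron's own input, known from the work of Meilijson and Ruppin \cite{MR}. Since $d^*$ does not depend on $\alpha$, a critical load can only come from later updates.

\section{From the first update to the output}\label{sec:alltime}

\begin{Theorem}\label{thm:trap}
There are absolute constants $c_0,C_0>0$ such that the following holds in both settings, for all $\alpha,M,r,d,p$. If
\[
\varepsilon:=\frac{b(1+\sqrt\alpha)}{\sqrt v}\,\sqrt\delta\,\log\frac e\delta\le c_0,
\]
then w.h.p.
\[
\sup_{t\ge1}\frac1N\,\#\{i:\sigma_i^{(t)}\ne\sigma_i^{(1)}\}\le C_0\sqrt\varepsilon\,\delta.
\]
In particular, $|m_f-m_1|\le2C_0\sqrt\varepsilon\,\delta$.
\end{Theorem}

For small $\varepsilon$ the bound is much smaller than $\delta$, so it can decide the sign of $m_f-p$. The proof, in App.~\ref{app:trap}, needs no energy barrier around the pattern. On sparse vectors, $\bm J$ acts almost as $\gamma\bm I$, so each flip raises $f$ by about $4\gamma$ in addition to the contribution of its field. We compare the sum of these increments with the change of $f$ computed directly from the input. The terms in $\gamma$ cancel, and what remains shows that few neurons, other than those with a nearly vanishing initial field, can depart from the first iterate.

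\section{Thresholds for the benefit of dilution}\label{sec:thresholds}

\subsection{High load}

Set $\kappa=\gamma/\sqrt v$, which is proportional to $\sqrt\alpha$, and $\theta=pqr\gamma/(Mv)$. By \eqref{eq:gv},
\[
\theta=\frac{pr}{1+(M-1)qr^2}\quad\text{(supervised)},\qquad
\theta=\frac{pr}{1+(M-1)q^2r^4}\quad\text{(unsupervised)}.
\]

\begin{Proposition}\label{prop:high}
Fix $M,r,d,p$, and let $z=qr\sinh\theta/(d+q\cosh\theta)$. In both settings,
\[
\lim_{\alpha\to\infty}\frac{m_f-p}{Q(\kappa)}=G(d):=(d+q\cosh\theta)^M\big[(1-p)(1+z)^M-(1+p)(1-z)^M\big],
\]
and $G(d)$ has the sign of $M\artanh z-\artanh p$. Moreover:
\begin{itemize}
\item[(i)] in the supervised setting, $G(d)<0$ for all values of the parameters;
\item[(ii)] in the unsupervised setting with $M\ge2$ and $d>0$, at all sufficiently high loads $m_f(d)>m_f(0)$ if $G(0)<0$, and $m_f(d)<m_f(0)$ if $G(0)>0$.
\end{itemize}
\end{Proposition}

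For instance, take the unsupervised network with $M=100$ and $p=r=0.9$, so that $\artanh p\approx1.47$. Then $M\artanh z\approx1.1$ at $d=0$ and $M\artanh z\approx2.1$ at $d=1/2$. At high load, the undiluted network adds errors to a test example, while the network deprived of half of its data removes some.

\subsection{Low load}

Let $E_\alpha=\sqrt{\alpha/2\pi}\,e^{-1/(2\alpha)}$, the low-load retrieval error of the standard Hopfield model \cite{AGS}. Put $\tau^2=(1-r^2)/\alpha$ and
\begin{gather*}
\rho=Q\Big(\frac{1-g\alpha}{\sqrt\alpha}\Big)=E_\alpha\int_{-\infty}^ge^{y-\alpha y^2/2}\,dy,\\
\Psi=\int_{-\infty}^{-g}e^{y-\alpha y^2/2}\,dy+\int_{-g}^ge^{y-\alpha y^2/2}\Big[\frac{1+r}2\,Q\Big(\frac{ry+g}\tau\Big)+\frac{1-r}2\,Q\Big(\frac{ry-g}\tau\Big)\Big]dy.
\end{gather*}

\begin{Proposition}\label{prop:low}
In the big-data regime, as $\alpha\to0$ and uniformly in $r\in[4/5,1)$ and $d\in[0,1-7\alpha]$,
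\[
e_f=E_\alpha\Psi+O(\alpha^3\rho).
\]
In particular, for fixed $r\in[4/5,1)$ and fixed $d$, we have $e_f/E_\alpha\to\cosh g$.
\end{Proposition}

\begin{Remark}
Since $\cosh g$ increases with $d$, for fixed $r>r_c$ and low load the dilution $d^*$ improves the first update and yet is harmful. The 1-step overlap alone can thus give the wrong answer.
\end{Remark}

\subsection{Critical quality and critical load}

\begin{Theorem}\label{thm:main}
Fix $\zeta\in(0,1)$, and let $r_c$, $\alpha_*$ and $d^*$ be as in \eqref{eq:thresholds} and \eqref{eq:dstar}. The following hold in the big-data regime.
\begin{itemize}
\item[(a)] For every $\alpha>0$ and $r\in(0,1)$, all $d$ sufficiently close to $1$ give $m_f(d)>r$.
\item[(b)] Let $r\ne r_c$. At all sufficiently high loads, $m_f(d^*)>r$, and $m_f(d^*)>m_f(d)$ whenever $|d-d^*|\ge\zeta$. In particular, at high load $d^*$ is beneficial if $r>r_c$, and every $d\ge\zeta$ is harmful if $r<r_c$.
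\item[(c)] There is $r_0(\zeta)<1$ such that, for all $r\in(r_0,1)$:
\begin{itemize}
\item at every load $\alpha\ge(1+\zeta)\alpha_*(r)$, some dilution is beneficial;
\item at every load $\alpha\le(1-\zeta)\alpha_*(r)$, every $d\in[\zeta,1-7\alpha]$ is harmful.
\end{itemize}
\end{itemize}
\end{Theorem}

The results of this section are proved in App.~\ref{app:thresholds}. The proof of (c) also quantifies the benefit. If $1-r\le c\,\alpha\log(1/\alpha)$ with $c<1$ fixed and $\alpha$ small, a suitable dilution multiplies the output error by $O(\alpha^{(1-c)/2}\log(1/\alpha))$. At a fixed load, the undiluted error stays bounded away from zero as $r\to1$, while dilution brings it below $(1-r)/2$.

\section{Discussion and outlooks}\label{sec:final}

We have proved that the improvement reported in \cite{AFL} is a property of the output, and we have turned its two conditions, high quality and high load, into asymptotically sharp thresholds. Blank entries increase the weight that a neuron gives to its own state. At high load this is useful when that weight is below its Bayesian value. At low load the same weight also preserves the mistakes of the first update, and the competition between the two effects produces $\alpha_*$.

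The results have limits. We determine the two ends of the boundary in the $(\alpha,r)$ plane, but not its position at intermediate values of both parameters. The last statement of Theorem~\ref{thm:main} does not cover $d>1-7\alpha$, and we have not estimated $M_0$. Finally, the high-load gain over the input is exponentially small in $\alpha$, by Proposition~\ref{prop:high}. Theorem~\ref{thm:main}(a) therefore asserts a net correction of errors at every load, which is weaker than retrieval of the pattern.

\appendix

\section{Proof of Prop.~\ref{prop:one}}\label{app:one}

It suffices to show that the triples at sites $1$ and $2$ converge in law to independent copies of $(\eta,H,\Delta)$. By exchangeability, the empirical average of any bounded continuous function then has the right limiting mean and a vanishing variance.

Let $i\in\{1,2\}$. Since $J_{ii}\to\gamma$ and $J_{12}\to0$ in probability, the sites $j\in\{1,2\}$ contribute $(0,\gamma\eta_i)+o(1)$ to $(H_i,\Delta_i)$. For the other sites, put
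\[
\bm u^\mu=N^{-1/2}\sum_{j\ge3}\xi_j\bm y_j^\mu,\qquad\tilde{\bm u}^\mu=N^{-1/2}\sum_{j\ge3}\eta_j\xi_j\bm y_j^\mu.
\]
Class $\mu$ contributes $N^{-1/2}\xi_i(\bm y_i^\mu\cdot\bm u^\mu,\ \bm y_i^\mu\cdot\tilde{\bm u}^\mu)$. For $\mu=1$ this equals $qr\bar\chi_i^1\,(1,p)+o(1)$, by the law of large numbers.

Now condition on class $1$ and on $\bm\eta$. For $\mu\ge2$, the vectors $(\bm y_i^\mu\cdot\bm u^\mu,\bm y_i^\mu\cdot\tilde{\bm u}^\mu)_{i=1,2}$ are i.i.d.\ and centered, with fourth moments bounded uniformly in $N$. Components at different sites are uncorrelated. At one site, both variances equal $(1-2/N)\Tr\bm\Sigma^2$, and the covariance is $N^{-1}\sum_{j\ge3}\eta_j\Tr\bm\Sigma^2\to p\Tr\bm\Sigma^2$. By Lyapunov's central limit theorem, these classes contribute two independent Gaussian pairs with variances $v$ and correlation $p$, independent of the conditioning variables. This is the claimed law.

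The first update sets $\xi_i\sigma_i^{(1)}=\sgn\Delta_i$ when $\Delta_i\neq0$, and $\Delta$ has no atoms. This gives \eqref{eq:deltas}.\qed

\section{Proof of Theorem~\ref{thm:trap}}\label{app:trap}

\subsection{The couplings on sparse vectors}

The first lemma is a restricted isometry bound, proved by the standard decoupling and net arguments \cite{Vershynin}. We write $\bm B_{UU}$ for a principal submatrix and $\|\cdot\|$ for the Euclidean and operator norms.

\begin{Lemma}\label{lem:rip}
Fix $\beta\in(0,1]$. W.h.p., every set $U$ with $|U|\le\beta N$ satisfies
\[
\|\bm B_{UU}\|\le\omega(\beta):=129\,b(1+\sqrt\alpha)\sqrt{\beta\log(e/\beta)}.
\]
\end{Lemma}

\begin{proof}
Apply Hoeffding's lemma first to the $\chi$'s and then to $\xi_i^\mu$. This gives $\E e^{\bm t\cdot\bm y_i^\mu}\le e^{\bm t\cdot\bm S\bm t/2}$, where $\bm S=q^2r^2+1/M$ in the supervised case and $\bm S=(q^2r^2\bm1\bm1^T+\bm I)/M$ in the unsupervised one. In both cases $\Tr\bm S^2\le b^2$.

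Let $\bm u,\bm w$ be unit vectors with disjoint supports. Then $N\bm u\cdot\bm J\bm w$ is a sum of $K$ independent copies of $\bm X\cdot\bm X'$, where $\bm X=\sum_iu_i\bm y_i^1$ and $\bm X'=\sum_iw_i\bm y_i^1$ are independent and obey the same exponential bound. We may therefore replace first $\bm X$ and then $\bm X'$ by Gaussian vectors of covariance $\bm S$. For $0\le s\le1/2$,
\[
\E e^{s\bm X\cdot\bm X'/b}\le\det(\bm I-s^2\bm S^2/b^2)^{-1/2}\le(1-s^2)^{-1/2}\le e^{s^2}.
\]
Put $\ell=\beta\log(e/\beta)\le1$, $x=8\sqrt{\alpha\ell}+32\ell$ and $s=\min\{1/2,x/(4\alpha)\}$. Once $K\le2\alpha N$,
\[
\Prob(\bm u\cdot\bm J\bm w>bx)\le e^{-N(sx-2\alpha s^2)}\le e^{-Nsx/2}\le e^{-8\ell N}.
\]
There are at most $e^{2\ell N}$ pairs of disjoint sets $T,T'$ with $|T|+|T'|\le\beta N$. For each pair, $1/4$-nets of the two unit spheres give at most $9^{\beta N}\le e^{3\ell N}$ pairs of vectors, and $\|\bm J_{TT'}\|$ is at most twice the maximum over them. So w.h.p.\ $\|\bm J_{TT'}\|\le2bx$ for all such $T,T'$.

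If $\bm u$ is a unit vector supported in $U$ and $T$ is a uniformly random subset of $U$, then
\[
\Big|\sum_{i\ne j}u_iJ_{ij}u_j\Big|=4\,\big|\E_T\,\bm u_T\cdot\bm J\bm u_{U\setminus T}\big|\le4bx\le128\,b(1+\sqrt\alpha)\sqrt\ell,
\]
because $\|\bm u_T\|\,\|\bm u_{U\setminus T}\|\le1/2$. Finally, $\max_i|J_{ii}-\gamma|\to0$ in probability, by Hoeffding's inequality.
\end{proof}

We record a consequence. Let $\beta\le1/3$ and $u>2\omega(3\beta)$. W.h.p., every configuration $\bm\sigma$ that differs from $\bm\xi$ in at most $\beta N$ sites satisfies
\begin{equation}\label{eq:count}
\#\{i:|(\bm B(\bm\sigma-\bm\xi))_i|>u\}\le4\,\omega(3\beta)^2\beta N/u^2.
\end{equation}
Indeed, any set $U$ of at most $2\beta N$ such sites obeys $u^2|U|\le4\omega(3\beta)^2\beta N$. This forces $|U|<\beta N$, so the bound applies to the set of all of them.

\subsection{A deterministic trapping lemma}

\begin{Lemma}\label{lem:trap}
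Let $\bm J=\gamma\bm I+\bm B$ be positive semidefinite with $\gamma\ge0$. Let $n\ge1$ be an integer such that $\|\bm B_{UU}\|\le\omega$ whenever $|U|\le3n$. For an arbitrary initial state, put $\bm h=\bm J\bm\sigma^{(0)}$ and $\nu(u)=\#\{i:|h_i|\le u\}$. Suppose that the first update flips at most $n$ neurons and that $\nu(12\omega)\le n/2$. Then, for all $t\ge1$ and $u>0$, the set $D_t=\{i:\sigma_i^{(t)}\ne\sigma_i^{(1)}\}$ satisfies
\[
|D_t|\le\nu(u)+6\omega n/u.
\]
\end{Lemma}

\begin{proof}
It suffices to prove
\begin{equation}\label{eq:budget}
\sum_{i\in D_t}|h_i|\le6\omega n.
\end{equation}
By the assumption on $\nu$, every set $U$ of $n$ sites has $\sum_{i\in U}|h_i|>6\omega n$. Thus \eqref{eq:budget} implies $|D_t|<n$. The case $t=1$ is trivial, so assume \eqref{eq:budget} up to time $t$.

\emph{The next update is sparse.} Let $\bm w=\bm\sigma^{(t)}-\bm\sigma^{(0)}$, which has at most $2n$ nonzero entries. If $i\in D_{t+1}\setminus D_t$, then $\sigma_i^{(t)}=\sigma_i^{(1)}$ and
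\[
0>\sigma_i^{(1)}(\bm J\bm\sigma^{(t)})_i=|h_i|+\gamma\sigma_i^{(1)}w_i+\sigma_i^{(1)}(\bm B\bm w)_i\ge|h_i|-|(\bm B\bm w)_i|.
\]
A set $U$ of $n$ such sites would have $\sum_{i\in U}|h_i|\le\sqrt n\,\omega\|\bm w\|\le\sqrt8\,\omega n$, which is impossible. Hence $|D_t\cup D_{t+1}|<2n$.

\emph{The energy balance.} Let $\bm w_s=\bm\sigma^{(s+1)}-\bm\sigma^{(s)}$ for $0\le s\le t$, and now let $\bm w=\sum_s\bm w_s$. All these vectors have at most $3n$ nonzero entries. We have $\bm w_s\cdot\bm J\bm\sigma^{(s)}\ge0$ by the update rule, and $\bm w_s\cdot\bm J\bm w_s\ge(\gamma-\omega)_+\|\bm w_s\|^2$. The triangle inequality for the Hamming distance gives $\sum_s\|\bm w_s\|^2\ge\|\bm w\|^2$. Summing \eqref{eq:energy} along the trajectory for the lower bound, and applying it once for the upper bound, we get
\[
2\bm w_0\cdot\bm h+(\gamma-\omega)_+\|\bm w\|^2\le f(\bm\sigma^{(t+1)})-f(\bm\sigma^{(0)})\le2\bm w\cdot\bm h+(\gamma+\omega)\|\bm w\|^2.
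\]
Therefore $(\bm w_0-\bm w)\cdot\bm h\le\omega\|\bm w\|^2\le12\omega n$. The left side equals $(\bm\sigma^{(1)}-\bm\sigma^{(t+1)})\cdot\bm h=2\sum_{i\in D_{t+1}}|h_i|$, which proves \eqref{eq:budget} at time $t+1$.
\end{proof}

\subsection{Conclusion of the proof}

Since $\varepsilon\ge\sqrt\delta$, a small $c_0$ ensures $\delta\le1/67$. Write $\delta=Q(k)$, so that $1\le k\le\sqrt{2\log(1/\delta)}$.

The variable $\eta\Delta/\sqrt v$ is the sum of a standard Gaussian and an independent variable $X$. Its distribution function is $F(y)=\E\,\Phi(y-X)$, and $F(0)=\delta$. The function $I=\varphi\circ\Phi^{-1}$ is concave, because $I''=-1/I$. Jensen's inequality gives $F'\le I(F)$, so $\Phi^{-1}\circ F$ is $1$-Lipschitz. For $|y|\le1/k$ it follows that $F(y)\le\Phi(1/k-k)\le1/2$ and, by \eqref{eq:mills},
\[
F'(y)\le\varphi(k-1/k)\le e\,\varphi(k)\le2ek\delta.
\]
Since $|h_i|=|\Delta_i|$ and $4e<11$, Proposition~\ref{prop:one} shows that, for each fixed $s\in(0,1]$, w.h.p.
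\[
\nu(s\sqrt v/k)\le11\,s\,\delta N.
\]

Take $n=\lceil22\delta N\rceil$ and $\omega=\omega(67\delta)$. Then $k\omega/\sqrt v\le C\varepsilon$ for an absolute constant $C$. For small $c_0$ we get $12\omega\le\sqrt v/k$, and so $\nu(12\omega)\le n/2$. The first update flips $(\delta+o(1))N\le n$ neurons. Lemma~\ref{lem:trap} with $u=\sqrt{\varepsilon v}/k$ now gives $|D_t|\le11\sqrt\varepsilon\,\delta N+6C\sqrt\varepsilon\,n$ for all $t\ge1$.\qed

\section{Proofs for Sec.~\ref{sec:thresholds}}\label{app:thresholds}

\subsection{Proof of Prop.~\ref{prop:high}}

The arguments of $Q$ in \eqref{eq:deltas} are $\kappa\mp\theta M\bar\chi/\kappa$, and $Q(\kappa-s/\kappa)/Q(\kappa)\to e^s$ as $\kappa\to\infty$. The variable $\bar\chi$ takes finitely many values, and
\[
\E e^{\pm\theta M\bar\chi}=(d+q\cosh\theta)^M(1\pm z)^M.
\]
Hence $(m_1-p)/Q(\kappa)\to G(d)$ and $\delta=O(Q(\kappa))$. Since $v$ is proportional to $\alpha$, we have $\varepsilon\to0$, and Theorem~\ref{thm:trap} transfers the limit to $m_f$. The sign criterion follows from $(1+z)/(1-z)=e^{2\artanh z}$.

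(i) Since $\tanh(M\artanh z)\le Mz$, it suffices to show $Mz<p$. In the supervised setting,
\[
\frac{Mqr\theta}p=1-\frac{(1-qr^2)\theta}{pr}\le1-d\theta.
\]
So it is enough that $(1-d\theta)\sinh\theta/\theta<d+(1-d)\cosh\theta$. For fixed $\theta>0$, both sides are affine in $d$. At $d=0$ the inequality reads $\tanh\theta<\theta$. At $d=1$ it follows from $(1-\theta)\sinh\theta/\theta<e^{-\theta}\cosh\theta<1$.

(ii) Here $\kappa^2/\alpha=M/[1+(M-1)q^2r^4]$ is strictly increasing in $d$. If $\kappa_0$ is the value at $d=0$, then $Q(\kappa)/Q(\kappa_0)\to0$, and so $(m_f(d)-m_f(0))/Q(\kappa_0)\to-G(0)$.\qed

\subsection{Proof of Prop.~\ref{prop:low}}

We use the rescaled matrix, so $\gamma=g\alpha\le1/4$. For given $\alpha,r,d$, the argument involves finitely many probabilities of events for $(\eta,H,\Delta)$. We compute them at $M=\infty$ and take $M$ so large that each is accurate to within $\alpha^4\rho$, and that $b\le2$. Put $u=\alpha^4$ and $s_i^{(t)}=\xi_i\sigma_i^{(t)}$. Then
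\[
\xi_i(\bm J\bm\sigma^{(t)})_i=H_i+\gamma s_i^{(t)}+\pi_i^{(t)},\qquad\pi_i^{(t)}=\xi_i(\bm B(\bm\sigma^{(t)}-\bm\xi))_i.
\]
All counts below hold w.h.p., with absolute implied constants.

\emph{First update.} By Proposition~\ref{prop:one}, $\bm\sigma^{(1)}$ has at most $\beta N$ errors, where $\beta=2Q((r-\gamma)/\sqrt\alpha)$. By \eqref{eq:count}, $|\pi_i^{(1)}|>u$ at $O(\beta^2\log(e/\beta)N/u^2)$ sites. For $r\ge4/5$ and $\gamma\le1/4$ we have $2(r-\gamma)^2\ge(1-\gamma)^2+1/25$. By \eqref{eq:mills}, the number of these sites is therefore $O(\alpha^3\rho N)$.

\emph{Second update.} Let $k=(1-\gamma)/\sqrt\alpha$, so that $\rho=Q(k)$. On $(-\infty,\gamma+\alpha]$, the density of $H\sim\mathcal N(1,\alpha)$ is at most $\alpha^{-1/2}\varphi(k-\sqrt\alpha)\le2e\rho/\alpha$. So only $O(\alpha^3\rho N)$ sites have $H_i$ within $2u$ of $\pm\gamma$. Outside these two exceptional sets,
\begin{equation}\label{eq:second}
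s_i^{(2)}=\sgn(H_i+\gamma s_i^{(1)}),\qquad s_i^{(2)}(H_i+\gamma s_i^{(2)})\ge|H_i+\gamma s_i^{(1)}|>2u.
\end{equation}
The error fraction of $\bm\sigma^{(2)}$ is thus $e_2+O(\alpha^3\rho)$, where $e_2=\Prob(H+\gamma\sgn\Delta<0)\le\rho$.

Write $H=\alpha y$. Then $y$ has density $E_\alpha e^{y-\alpha y^2/2}$, and $\Delta=\alpha(ry+g\eta+\tau Z')$. Up to a null set, the event defining $e_2$ occurs exactly when $y<-g$, or when $|y|<g$ and $\Delta<0$. Hence $e_2=E_\alpha\Psi$.

\emph{Later updates.} The state $\bm\sigma^{(2)}$ has at most $2\rho N$ errors, and $\omega=\omega(6\rho)$ is exponentially small in $1/\alpha$. By \eqref{eq:count}, $|\pi_i^{(2)}|>u$ at $O(\alpha^3\rho N)$ sites. With \eqref{eq:second}, this gives $\sigma_i^{(2)}(\bm J\bm\sigma^{(2)})_i>u\ge12\omega$ at all but $O(\alpha^3\rho N)$ sites. Only the exceptional sites can flip at the third update. Lemma~\ref{lem:trap} applies with initial state $\bm\sigma^{(2)}$ and $n=\lceil\rho N\rceil$. It shows that every later state differs from $\bm\sigma^{(3)}$ in at most $O(\alpha^3\rho N)+6\omega n/u=O(\alpha^3\rho N)$ sites, which proves the expansion.

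Finally, if $\alpha\to0$ and $\tau\to\infty$ with $g$ bounded, then $\rho=O(E_\alpha)$ and
\begin{equation}\label{eq:cosh}
\Psi=e^{-g}+\tfrac12(e^g-e^{-g})+o(1)=\cosh g+o(1).
\end{equation}
This covers the case of fixed $r$ and $d$.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

Here $\delta_c,\delta_s,\delta$ and $\varepsilon$ denote their $M\to\infty$ limits. Thus $\delta\le Q(a_-)$ and $\varepsilon=(1+\alpha^{-1/2})\sqrt\delta\log(e/\delta)$. If $\varepsilon<c_0$, Theorem~\ref{thm:trap} gives, for large $M$,
\begin{equation}\label{eq:transfer}
|m_f-r-2(\delta_c-\delta_s)|\le3C_0\sqrt\varepsilon\,\delta.
\end{equation}
If $g\ge g^*$ and $a_-\ge\sqrt\alpha/r$, then \eqref{eq:mills} and \eqref{eq:ratio} give $\delta_s/\delta_c\le(a_-+1/a_-)/a_+\le g\alpha/(g\alpha+r)$. Consequently,
\begin{equation}\label{eq:gain}
2(\delta_c-\delta_s)\ge\frac{r\,\delta}{g\alpha+1}.
\end{equation}

\paragraph{Part (a).} As $d\to1$ we have $g\to\infty$. Then \eqref{eq:gain} applies, and $\varepsilon$ decays faster than any power of $g$. By \eqref{eq:transfer}, $m_f>r$.

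\paragraph{Part (b).} Let $\alpha\to\infty$. Since $g\ge1$, we have $a_-\ge\sqrt\alpha-1/\sqrt\alpha$. Uniformly in $r$ and $d$, it follows that $\varepsilon$ is exponentially small and $R(a_+)/R(a_-)\to1$. By \eqref{eq:ratio} and \eqref{eq:transfer}, with the same uniformity,
\begin{equation}\label{eq:tanh}
m_f-r=2\delta\,\big[\tanh\big(r(g-g^*)\big)+o(1)\big].
\end{equation}
Let $\bar g$ be the value of $g$ at $d^*$. If $r<r_c$, then $\bar g=r^{-2}>g^*$, and we use \eqref{eq:tanh}. If $r>r_c$, then $\bar g=g^*>1/r$, so \eqref{eq:gain} applies for large $\alpha$, and we use \eqref{eq:transfer}. Since $\delta\ge\frac{1-r}2Q(a_-)$, in both cases
\[
m_f(d^*)-r\ge c(r)\,Q(\bar g\sqrt\alpha)/\alpha\qquad\text{for some }c(r)>0.
\]
For $d\le d^*-\zeta$, \eqref{eq:tanh} gives $m_f(d)<r$. For $d\ge d^*+\zeta$, we have $g\ge\bar g/(1-\zeta)$. Then $m_f(d)-r\le3Q(a_-)$, which is exponentially smaller than the bound just displayed.

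\paragraph{Part (c), above the threshold.} By (a), a beneficial dilution exists whenever $m_f(0)<r$. One also exists if $m_f(0)<a<m_f(d)$ for some $d$ and some $a$ independent of $M$: either $a\ge r$ and $d$ is beneficial, or $m_f(0)<r$. We assume $r\ge0.9$, put $L=\log(1/\alpha)$, and treat three ranges of loads.

\emph{High loads.} At $d=0$ we have $r(g^*-g)=\artanh r-1/r>1/3$. By \eqref{eq:tanh}, there is an absolute $\alpha_1$ such that $m_f(0)<r$ for all $\alpha\ge\alpha_1$.

\emph{Low loads.} Let $c=1/(1+\zeta/2)$. The function $\alpha L$ increases on $(0,1/e)$, and $\alpha_*\log(1/\alpha_*)\sim1-r$. So, for $r$ close to $1$, every $\alpha\in[(1+\zeta)\alpha_*,1/e]$ satisfies $1-r\le c\alpha L$, and hence $\tau^2\le2cL$. Choose $d$ so that $g=(1+c)L/2$; for small $\alpha$ this $d$ lies in $[0,1-7\alpha]$. Using $\int_{\mathbb R}e^yQ((ry+g)/\tau)\,dy=\E e^{(\tau Z-g)/r}$, we find
\[
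\Psi\le e^{-g}+e^{-g/r+\tau^2/(2r^2)}+(1-r)e^g=O(L\alpha^{(1-c)/2}).
\]
Also $\rho\le E_\alpha e^g\le E_\alpha/\alpha$, so Proposition~\ref{prop:low} gives $e_f(d)=O(L\alpha^{(1-c)/2})E_\alpha$. At $d=0$ we have $g\le2$, and the first integral in $\Psi$ gives $e_f(0)\ge(e^{-2}-o(1))E_\alpha$. These two bounds are separated for all $\alpha\le\alpha_0$, where $\alpha_0$ depends only on $\zeta$.

\emph{Intermediate loads.} Let $\alpha\in[\alpha_0,\alpha_1]$ and $d=0$. We show that no fixed point is very close to the pattern, a phenomenon established for the standard model in \cite{Loukianova}. By Proposition~\ref{prop:one} and Lemma~\ref{lem:rip} with $\beta=1$, w.h.p.\ at least $c_1N$ sites have $H_i<-\gamma-1$, and $\|\bm B\|\le C_1$. The constants $c_1,C_1>0$ depend only on $\alpha_0$ and $\alpha_1$. In the fixed point $\bm\sigma^{(\infty)}$, each such site is either wrong or has $|(\bm B(\bm\sigma^{(\infty)}-\bm\xi))_i|>1$. Hence $c_1\le e_f+4C_1^2e_f$. For $r$ close to $1$, this gives $e_f>(1-r)/2$, that is, $m_f(0)<r$.

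\paragraph{Part (c), below the threshold.} Consider any sequence of parameters with $r\to1$, $\alpha\le(1-\zeta)\alpha_*$ and $d\le1-7\alpha$. Now let $c=1/(1-\zeta/2)>1$. Eventually $1-r\ge c\alpha L$, so $\tau^2\ge(1+r)cL\to\infty$. The last term in $\Psi$ has $Q((ry-g)/\tau)\ge1/2$, whence
\begin{equation}\label{eq:floor}
E_\alpha\Psi\ge(1-r)\rho/4.
\end{equation}
Proposition~\ref{prop:low} therefore gives $e_f=(1+o(1))E_\alpha\Psi$. Along subsequences where $g$ is bounded, \eqref{eq:cosh} applies. Along subsequences where $g\to\infty$, we claim that $\Psi\to\infty$. Fix $c'\in(1,c)$.

If $g\ge c'L$, restrict the integral defining $\rho$ to $[c'L-1,c'L]$. By \eqref{eq:floor}, $\Psi$ is at least a constant times $\alpha^{1-c'}$, which diverges.

If $g\le c'L$, restrict the second integral in $\Psi$ to $[g-1,g]$. By \eqref{eq:mills},
\[
\log\Psi\ge g+\log Q(2g/\tau)-O(1)\ge g-\frac{2g^2}{\tau^2}-O(\log g)\ge g\Big(1-\frac{c'}c-o(1)\Big)\to\infty.
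\]

Thus $e_f(0)/E_\alpha\to\cosh1$, while $\liminf e_f(d)/E_\alpha\ge\cosh\frac1{1-\zeta}$ if $d\ge\zeta$. The sequence was arbitrary, so all these dilutions are harmful once $r$ is close enough to $1$.\qed

\begin{thebibliography}{99}
\small
\bibitem{dropout} N.~Srivastava, G.~Hinton, A.~Krizhevsky, I.~Sutskever and R.~Salakhutdinov, ``Dropout: a simple way to prevent neural networks from overfitting,'' \emph{J. Mach. Learn. Res.} 15, 1929 (2014).
\bibitem{Hopfield} J.~J.~Hopfield, ``Neural networks and physical systems with emergent collective computational abilities,'' \emph{Proc. Natl. Acad. Sci. USA} 79, 2554 (1982).
\bibitem{AGS} D.~J.~Amit, H.~Gutfreund and H.~Sompolinsky, ``Statistical mechanics of neural networks near saturation,'' \emph{Ann. Phys.} 173, 30 (1987).
\bibitem{Fontanari} J.~F.~Fontanari, ``Generalization in a Hopfield network,'' \emph{J. Phys. France} 51, 2421 (1990).
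\bibitem{AABD} E.~Agliari, F.~Alemanno, A.~Barra and G.~De~Marzo, ``The emergence of a concept in shallow neural networks,'' \emph{Neural Networks} 148, 232 (2022).
\bibitem{AFL} E.~Agliari, A.~Fachechi and D.~Luongo, ``The importance of being empty: a spectral approach to Hopfield neural networks with diluted examples,'' arXiv:2503.15353 (2025).
\bibitem{AMFV} E.~Agliari, P.~Duarte~Mour\~ao, A.~Fachechi and P.~Vivo, ``Spectral criteria for generalization in unsupervised Hebbian nets,'' arXiv:2606.04651 (2026).
\bibitem{CK} A.~Callegaris and Y.~Kabashima, ``Dynamical mean-field theory for associative memory with block-correlated patterns,'' arXiv:2610.40060 (2026).
\bibitem{Newman} C.~M.~Newman, ``Memory capacity in neural network models: rigorous lower bounds,'' \emph{Neural Networks} 1, 223 (1988).
\bibitem{KP} J.~Koml\'os and R.~Paturi, ``Convergence results in an associative memory model,'' \emph{Neural Networks} 1, 239 (1988).
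\bibitem{Stojnic} M.~Stojnic, ``Capacity of the Hopfield-Hebbian dynamics with correlated patterns,'' arXiv:2610.38437 (2026).
\bibitem{YS} H.~Yanai and Y.~Sawada, ``Associative memory network composed of neurons with hysteretic property,'' \emph{Neural Networks} 3, 223 (1990).
\bibitem{WR} L.~Wang and J.~Ross, ``Synchronous neural networks of nonlinear threshold elements with hysteresis,'' \emph{Proc. Natl. Acad. Sci. USA} 87, 988 (1990).
\bibitem{MR} I.~Meilijson and E.~Ruppin, ``History-dependent attractor neural networks,'' \emph{Network} 4, 195 (1993).
\bibitem{Vinci} G.~V.~Vinci, A.~Galluzzi and M.~Mattia, ``Beyond catastrophic forgetting in associative networks with self-interactions,'' arXiv:2504.04560 (2025).
\bibitem{Goles} E.~Goles-Chacc, F.~Fogelman-Souli\'e and D.~Pellegrin, ``Decreasing energy functions as a tool for studying threshold networks,'' \emph{Discrete Appl. Math.} 12, 261 (1985).
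\bibitem{GDM} E.~Gardner, B.~Derrida and P.~Mottishaw, ``Zero temperature parallel dynamics for infinite range spin glasses and neural networks,'' \emph{J. Physique} 48, 741 (1987).
\bibitem{Vershynin} R.~Vershynin, \emph{High-Dimensional Probability}, Cambridge University Press (2018).
\bibitem{Loukianova} D.~Loukianova, ``Lower bounds on the restitution error in the Hopfield model,'' \emph{Probab. Theory Related Fields} 107, 161 (1997).
\end{thebibliography}
\end{document}
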